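\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\U}{\mathtt U}
\newcommand{\A}{\mathtt A}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Neutron transport at the Corngold limit:\\ generational many-to-one and non-exponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When neutrons may be arbitrarily slow, no discrete mode of the Neutron Transport Equation (NTE) decays faster than the collision rate $\sigma_*$ of a neutron at rest, the Corngold limit. It has been known since the 1960s that in a small body no discrete mode is left at all. Spectral theory then gives the exponential order of the flux but not its asymptotic form. Nor does it explain why apparent decay constants larger than $\sigma_*$ are observed.

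We answer both questions for inhomogeneous convex bodies with bounded speeds and anisotropic collision kernels, including the free-gas kernel. Following the generational approach to $k_{\texttt{eff}}$ of Cox, Horton, Kyprianou and Villemonais, we count collisions instead of time. The resulting semigroup always has a leading eigenvalue $k$. A discrete mode exists exactly when $k>1$. If $k=1$ the flux is asymptotic to a multiple of $\e^{-\sigma_*t}$. If $k<1$ it is asymptotic to an explicit multiple of $t^{-3}\e^{-\sigma_*t}$, and a positive fraction of the neutrons condenses at zero velocity.

For $k$ slightly below one we describe the flux uniformly in time. It follows a pure exponential with decay constant $\sigma_*+\delta$, where $\delta$ is $1-k$ divided by the mean generation time, and it ceases to do so at time $\delta^{-1}(\log\delta^{-1}+3\log\log\delta^{-1}+O(1))$. To our knowledge these are the first rigorous asymptotics for the NTE after its discrete modes have disappeared.
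\end{abstract}

\section{Introduction}\label{intro}

The NTE governs the mean behaviour of neutrons which fly in straight lines and which scatter, multiply or disappear when they hit a nucleus. We use the backward equation
\begin{equation}\label{NTE}
\frac{\partial}{\partial t}\psi_t(r,v)=v\cdot\nabla\psi_t(r,v)-\sigma(r,v)\psi_t(r,v)+\int_V\kappa(r,v,v')\psi_t(r,v')\,\d v'
\end{equation}
on $E=D\times V$. Here $D\subset\mathbb R^3$ is open, bounded and convex, and $V=\{v\in\mathbb R^3:|v|<1\}$. Thus the maximal speed is our unit, and there is no minimal speed. The coefficients are measurable and have the following meaning:
\begin{align*}
\sigma(r,v)&:\text{ the total collision rate at position $r$ and velocity $v$,}\\
\kappa(r,v,v')\d v'&:\text{ the rate at which these collisions emit neutrons into $\d v'$.}
\end{align*}
In terms of scattering and fission, $\kappa=\sigma_{\texttt s}\pi_{\texttt s}+\sigma_{\texttt f}\pi_{\texttt f}$. We write $\psi_t[g]$ for the solution such that
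\begin{equation}\label{BC}
\psi_0=g,\qquad \psi_t(r,v)=0\ \text{ if $r\in\partial D$ and $v$ points out of $D$},
\end{equation}
where $g$ is bounded and measurable.

Fix $C_0\ge1$ such that $D$ has diameter at most $C_0$ and contains a ball $B$ of radius $1/C_0$. Our results use some or all of the following assumptions.
\begin{itemize}
\item[\bf(H1):] There is $\sigma_*\ge0$ such that $-C_0|v|\le\sigma(r,v)-\sigma_*\le C_0$ on $E$.
\item[\bf(H2):] For $r\in D$ and $v\ne v'$, we have $C_0^{-1}\le\kappa(r,v,v')\le C_0|v-v'|^{-1}$.
\item[\bf(H3):] For each $r$, the function $\kappa(r,\cdot,\cdot)$ is continuous off the diagonal.
\item[\bf(H4):] There is a measurable set $D_*$, with $B\subseteq D_*\subseteq D$, such that $\sigma(r,v)-\sigma_*\le C_0|v|$ for $r\in D_*$. For all $r\in D$ and unit vectors $\omega$, the limit
\[
\Sigma(r,\omega)=\lim_{\rho\downarrow0}\rho^{-1}\big(\sigma(r,\rho\omega)-\sigma_*\big)
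\]
exists, and it equals $+\infty$ when $r\notin D_*$.
\end{itemize}

Together, (H1) and (H4) say that $\sigma_*$ is the smallest collision rate of a neutron at rest. This number is the \emph{Corngold limit}. Both assumptions hold for a body made of finitely many homogeneous pieces with non-empty interior, in each of which $\sigma$ is bounded and of the form $\sigma_i+\Sigma_i|v|+o(|v|)$ near $v=0$. Assumptions (H2) and (H3) allow for the exact kernel of a free gas of hard spheres of mass $M$,
\begin{equation}\label{gas}
\kappa(v,v')=\frac{a_1}{|v'-v|}\exp\Big\{-a_2\Big(\frac{v\cdot(v'-v)}{|v'-v|}+\frac{M+1}{2M}|v'-v|\Big)^2\Big\},
\end{equation}
restricted to $V\times V$. The collision rate of that gas is smooth and even, so its $\Sigma$ is zero.

\bigskip

If speeds are bounded away from zero, the flux is asymptotic to a single exponential mode. Analytic proofs go back to \cite{Jorgens,Vidav}, and a probabilistic one is given in \cite{HKV}. Slow neutrons change this picture. Corngold, Michael and Wollman \cite{CMW} observed that discrete decay constants cannot exceed $\sigma_*$. Nelkin \cite{Nelkin} and Albertoni and Montagnini \cite{AM} found that the discrete spectrum is empty for sufficiently small bodies. What remains is the half-plane $\{{\rm Re}\,\lambda\le-\sigma_*\}$; see \cite{Voigt,MK} for the general theory. This identifies the exponential order of the flux, but it provides no leading term.

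Two questions have been discussed since that time.
\begin{enumerate}
\item How does a pulse of neutrons die away in a body which has no discrete mode?
\item How can such a body display exponential decay at a rate larger than $\sigma_*$, as pulsed-neutron experiments suggest?
\end{enumerate}
Corngold's review \cite{Corngold} calls the second phenomenon quasi-exponential decay. The physics literature, notably \cite{CD,CC}, treats these questions in simplified models. There the apparent mode is attributed to a pole of an analytically continued Laplace transform, and the late decay to the continuous spectrum. We know of no theorem which answers either question for \eqref{NTE}.

\bigskip

Our purpose is to answer both under (H1)--(H4). The idea we use is that of Cox, Horton, Kyprianou and Villemonais \cite{CHKV}. In order to construct $k_{\texttt{eff}}$, with speeds bounded below, they index the system by generation rather than by time. They then write a many-to-one formula for the generational semigroup and check the two conditions of Champagnat and Villemonais \cite{CV}. They also point out that generations may be counted by collisions.

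For us the benefit of that clock is that a very slow flight is still only one step. The generational semigroup therefore keeps its spectral gap when the time semigroup has lost it. We weight generations so as to remove the factor $\e^{-\sigma_*t}$, and call the leading eigenvalue $k$. Theorem \ref{main} shows that $\e^{\sigma_*t}\psi_t[1]$ is asymptotic to a positive multiple of
\[
\e^{\beta t}\ \text{ for some }\beta>0\quad(k>1),\qquad 1\quad(k=1),\qquad t^{-3}\quad(k<1).
\]
Theorem \ref{quasi} shows that, for $k$ just below one and uniformly in large $t$, it is of order
\[
\e^{-\delta t}+\frac{\delta}{(1+\delta t)^3},
\]
where $\delta>0$ is explicit and of order $1-k$.

\bigskip

Several other ingredients have precedents. The case $k>1$ is classical, as is the use of an integral operator at the edge of the spectrum to test for eigenvalues \cite{AM,MK}. The mechanism for $k<1$ is the single big jump of subexponential renewal theory \cite{CNW,AFK}. The crossover in Theorem \ref{quasi} is an analogue of the transition from heavy traffic to heavy tails in the M/G/1 queue \cite{OBG}. Slow particles are also known to cause algebraic relaxation of a collisionless gas \cite{AG}. The scalar renewal results do not apply directly here. Our renewal kernel is an operator, and because of the singularity in \eqref{gas} its norm may decay only like $t^{-2}$, whereas the answer is $t^{-3}$.

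\bigskip

Section \ref{form} sets up the mild equation and the generational semigroup. Section \ref{results} states the main results, and Section \ref{classical} relates them to the classical eigenvalue problem. The proofs occupy Sections \ref{proofPF}--\ref{proofquasi}, and Section \ref{remarks} discusses the scope of the results.

\section{Formulations of the NTE and the generational semigroup}\label{form}

We write $x=(r,v)$ and $\d x=\d r\,\d v$. The supremum norm and the associated operator norm are both denoted by $\norm\cdot$. We also put
\[
\br t=1+t,\qquad\vartheta(r,v)=1/|v|,\qquad\chi_\rho(r,v)=\one_{(|v|<\rho)}.
\]
Unless we say otherwise, $c$ and $C$ are positive constants which depend only on $C_0$ and may change from line to line. Inequalities between operators or measures are understood on non-negative functions.

\subsection{The mild NTE}

Let $\tau(r,v)=\inf\{t>0:r+vt\notin D\}$ and define
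\begin{align*}
\U_t[f](r,v)&=\e^{-\int_0^t(\sigma(r+vs,v)-\sigma_*)\d s}f(r+vt,v)\one_{(t<\tau(r,v))},\\
\K f(r,v)&=\int_V\kappa(r,v,v')f(r,v')\,\d v',\qquad\qquad\A_t=\K\U_t .
\end{align*}
Under (H1) and (H2) these operators are uniformly bounded. We interpret \eqref{NTE}--\eqref{BC} in the mild sense. That is, $u_t=\e^{\sigma_*t}\psi_t$ is the unique locally bounded solution of
\begin{equation}\label{mild}
u_t[g]=\U_t[g]+\int_0^t\U_s\big[w_{t-s}[g]\big]\d s,\qquad\text{where }w_t=\K u_t.
\end{equation}
Let $\A^{*n}$ be the $n$-fold convolution of $\A$ in time. Picard iteration gives
\begin{equation}\label{Dyson}
w_t=\sum_{n\ge1}\A^{*n}_t=\A_t+\int_0^tw_{t-s}\A_s\,\d s .
\end{equation}
The family $(u_t)$ is a semigroup, so $w_{s+t}=w_su_t$. All these operators are given by non-negative kernels, and so they also act on unbounded non-negative functions. The kernels $\K$, $\A_t$ and $w_t$ give no mass to $\{v=0\}$.

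\subsection{Neutron random walk (NRW)}

Set $\alpha=\K1$, so that $c\le\alpha\le C$. The NRW $(R,\Upsilon)$ moves with velocity $\Upsilon$, which jumps from $v$ into $\d v'$ at rate $\kappa(R,v,v')\d v'$. Let $\tau^D$ be its exit time from $D$. Conditioning on the first jump and using uniqueness in \eqref{mild} yields the usual many-to-one formula (cf.\ \cite{HKV}),
\begin{equation}\label{FK}
u_t[g](x)=\mathbf E_x\big[Z_t\,g(R_t,\Upsilon_t)\one_{(t<\tau^D)}\big],\qquad Z_t=\e^{\int_0^t(\alpha-\sigma+\sigma_*)(R_s,\Upsilon_s)\d s}.
\end{equation}

\subsection{Generations at the Corngold limit}

One generation consists of a collision together with the flight which follows it. Integrating out the duration of the flight gives
\[
\cS=\int_0^\infty\U_t\,\d t,\qquad\G=\K\cS=\int_0^\infty\A_t\,\d t .
\]
Let $\mathbf E^\circ_x$ refer to the NRW which is made to jump at time $0$ from the configuration $x$, and let $T_1<T_2<\cdots$ be its later jump times.

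\begin{lem}\label{M21}
Assume (H1) and (H2). For $n\ge1$, $g\ge0$ and Borel $I\subseteq[0,\infty)$,
\[
\int_I\A^{*n}_t[g](x)\,\d t=\alpha(x)\,\mathbf E_x^\circ\Big[Z_{T_n}\,\frac g\alpha(R_{T_n},\Upsilon_{T_n-})\one_{(T_n<\tau^D,\ T_n\in I)}\Big].
\]
For $I=[0,\infty)$ the left-hand side is $\G^ng(x)$.
\end{lem}

\begin{proof}
The velocity $v'$ after the initial jump has density $\kappa(r,v,v')/\alpha(x)$. Given $v'$, the time $T_1$ has density $\alpha(r+v't,v')\exp(-\int_0^t\alpha(r+v's,v')\d s)$ on $[0,\tau(r,v'))$. Multiplying by $Z_t\,g/\alpha$ gives the case $n=1$. The strong Markov property at $T_1$ gives the induction step.
\end{proof}

The eigenvalue problem $\G h=kh$ is the mild form of
\[
\big(v\cdot\nabla-\sigma+\sigma_*\big)\varphi+\frac1k\K\varphi=0,\qquad\varphi=\cS h .
\]
Informally, $k<1$ means that every collision is costly, so that the cheapest way to last until time $t$ is to make one very long flight. Such a flight stays in $D$ only if its velocity lies in a ball of radius $O(1/t)$, and that ball has volume $O(t^{-3})$.

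\section{Long-time behaviour of the solution to \eqref{NTE}}\label{results}

The generational semigroup has Perron--Frobenius behaviour whatever the size of the body.

\begin{prop}\label{PF}
Assume (H1) and (H2). There are a number $k\in[c,C]$, a function $h:E\to[c,C]$ and a probability measure $\eta$ on $E$ such that $\G h=kh$, $\eta\G=k\eta$ and $\eta(h)=1$. For bounded $f$,
\begin{equation}\label{gap}
\norm{k^{-n}\G^nf-\eta(f)h}\le C\e^{-cn}\norm f,\qquad n\ge0 .
\end{equation}
Moreover, $\varphi=\cS h$ is positive and finite on $\{v\ne0\}$, and $m=\eta(\varphi)$ lies in $[c,C]$.
\end{prop}

Since $\cS^2=\int_0^\infty t\U_t\,\d t$, we have $km=\int_0^\infty t\,\eta(\A_th)\,\d t$. Thus $m$ is the mean duration of a generation.

Let $\mathcal C$ be the space of bounded measurable functions $f$ on $E$ such that $f(y,\cdot)$ is continuous at $0$ for every $y\in D$. For $f\in\mathcal C$ and $v\ne0$, the long flight is described by
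\begin{equation}\label{Lambda}
\Lambda f(r,v)=\kappa(r,v,0)\int_D\exp\Big\{-\int_0^{|y-r|}\Sigma(r+\ell\omega,\omega)\,\d\ell\Big\}f(y,0)\,\d y,\qquad\omega=\frac{y-r}{|y-r|}.
\end{equation}
Our first theorem answers Question 1.

\begin{theorem}\label{main}
Assume (H1) and (H2). Let $x=(r,v)\in E$ with $v\ne0$, and let $g$ be bounded and measurable.
\begin{enumerate}
\item[(i)] If $k>1$, there is a unique $\beta>0$ such that the medium $(\sigma+\beta,\kappa)$, with the same $\sigma_*$, has generational eigenvalue one. Mark the objects attached to that medium with a subscript $\beta$. Then $\varphi_\beta$ is bounded, $\psi_t[\varphi_\beta]=\e^{(\beta-\sigma_*)t}\varphi_\beta$, and
\[
\lim_{t\to\infty}\e^{(\sigma_*-\beta)t}\psi_t[g](x)=\varphi_\beta(x)\,\eta_\beta(g)/m_\beta .
\]
\item[(ii)] If $k=1$, then for $t\ge2C_0/|v|$,
\[
\big|\e^{\sigma_*t}\psi_t[g](x)-\varphi(x)\,\eta(g)/m\big|\le C\norm g\,\varphi(x)/t .
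\]
\item[(iii)] If $k<1$, (H3) and (H4) hold and $g\in\mathcal C$, then, with $\N=\sum_{n\ge0}\G^n$,
\begin{equation}\label{limit}
\lim_{t\to\infty}t^3\e^{\sigma_*t}\psi_t[g](x)=\cL g(x),\qquad\text{where }\cL=\cS\N\Lambda\N .
\end{equation}
The limit is finite. It is positive if $g\ge0$ and $\int_Eg\,\d x>0$.
\end{enumerate}
\end{theorem}

Our second theorem answers Question 2. Its constants do not depend on $k$.

\begin{theorem}\label{quasi}
Assume (H1), (H2) and (H4), and fix $v_0\in(0,1)$. There are positive constants $\delta_*,t_*,c,C$, depending only on $C_0$ and $v_0$, with the following property. Suppose that
\[
\delta:=\frac{1-k}m\in(0,\delta_*].
\]
Then for all $t\ge t_*$, all $x=(r,v)$ with $|v|\ge v_0$, and all $g$ with $\norm g\le1$,
\begin{equation}\label{quasi1}
\Big|\frac{\e^{\sigma_*t}\psi_t[g](x)}{\varphi(x)}-\frac{\eta(g)}m\e^{-\delta t}\Big|\le C\Big(\frac1t+\delta^{1/3}\Big)\e^{-\delta t}+\frac{C\delta}{(1+\delta t)^3},
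\end{equation}
and
\begin{equation}\label{quasi2}
c\Big(\e^{-\delta t}+\frac\delta{(1+\delta t)^3}\Big)\le\frac{\e^{\sigma_*t}\psi_t[1](x)}{\varphi(x)}\le C\Big(\e^{-\delta t}+\frac\delta{(1+\delta t)^3}\Big).
\end{equation}
\end{theorem}

To read this result, let $\delta\to0$ and put
\[
t_\delta=\delta^{-1}\big(\log\delta^{-1}+3\log\log\delta^{-1}\big).
\]
The ratio $\delta(1+\delta t)^{-3}\e^{\delta t}$ of the two terms is log-convex in $t$. It equals $\delta$ at $t=0$, and it tends to $\e^z$ at $t=t_\delta+z/\delta$. Hence
\[
\frac{m\,\psi_t[1](x)}{\varphi(x)\,\e^{-(\sigma_*+\delta)t}}\longrightarrow
\begin{cases}1&\text{if $t\to\infty$ and $\delta(t-t_\delta)\to-\infty$},\\ \infty&\text{if $\delta(t-t_\delta)\to+\infty$.}\end{cases}
\]
So the flux behaves as a mode beyond the Corngold limit up to time $t_\delta$, and no longer.

\section{Comparison with the classical eigenvalue problem}\label{classical}

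By a discrete mode we mean a bounded $f$, not identically zero on $\{v\ne0\}$, such that $\psi_t[f]=\e^{\lambda t}f$ for all $t$, with ${\rm Re}\,\lambda>-\sigma_*$. Assume (H1)--(H4) throughout this section. By Theorem \ref{main}, a discrete mode exists if and only if $k>1$. The next result turns this into a condition on the size of the body.

\begin{prop}\label{size}
Suppose that $0\in D$ and that $\sigma$ and $\kappa$ do not depend on $r$. Let $k(L)$ be the generational eigenvalue of the body $LD$. Then $k(\cdot)$ is continuous and strictly increasing, and $k(0+)=0$. If moreover $\kappa(-v,-v')=\kappa(v,v')$ and the net absorption rate satisfies $\sup(\sigma-\alpha)<\sigma_*$, then $k(L_c)=1$ for a unique $L_c<\infty$.
\end{prop}

In that case Theorem \ref{main}(iii) applies to every $L<L_c$, and Theorem \ref{quasi} applies as $L\uparrow L_c$.

\begin{proof}
After rescaling space and time, the operator $\G$ of $LD$ acts on functions on $E$ by
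\[
f\mapsto L\int_V\kappa(v,v')\int_0^{\tau(r,v')}\e^{-L(\sigma(v')-\sigma_*)s}f(r+v's,v')\,\d s\,\d v'.
\]
Here $|\sigma(v')-\sigma_*|s\le C_0^2$, by (H1) and (H4). Since $k=\lim_n\norm{\G^n1}^{1/n}$, the function $\log(k(L)/L)$ is Lipschitz on $(0,\infty)$. This gives continuity and $k(0+)=0$.

If $L<L'$, the eigenfunction $h'$ of $L'D$ satisfies $\G h'<k(L')h'$ on $LD\times V$, where $\G$ belongs to $LD$. Integrating against the eigenmeasure of $LD$ gives $k(L)<k(L')$.

Finally, let $a=\inf(\alpha-\sigma+\sigma_*)>0$. Run the NRW in $\mathbb R^3$ from the origin, with a uniform initial velocity. By (H2), it can be constructed so that its velocity is redrawn uniformly at the times $\xi_1,\xi_1+\xi_2,\dots$ of a Poisson process of rate $\theta=|V|/C_0$. The resulting cycles are i.i.d. Choose $T$ such that $q=\mathbf E[\e^{a\xi_1};\xi_1\le T]>1$, and weight each cycle by $q^{-1}\e^{a\xi_i}\one_{(\xi_i\le T)}$. Under the weighted law, the displacements of the cycles are i.i.d., symmetric and bounded by $T$. The probability that their first $n$ partial sums stay in a given ball decays at an exponential rate which tends to zero as the radius grows. Hence, for large $L$,
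\[
\theta\int_0^\infty\e^{at}\,\mathbf P(t<\tau^{LD})\,\d t=\sum_{n\ge1}\mathbf E\big[\e^{a(\xi_1+\dots+\xi_n)};\ \xi_1+\dots+\xi_n<\tau^{LD}\big]=\infty .
\]
By \eqref{FK}, $\int_V\int_0^\infty u_t[1](0,v)\,\d t\,\d v=\infty$. If $k(L)$ were less than one, then $\int_0^\infty u_t[1]\,\d t=\cS\N1$ would be bounded by a multiple of $\vartheta$, which is integrable. So $k(L)\ge1$.
\end{proof}

We next describe what takes the place of the fundamental mode.

\begin{prop}\label{condense}
Let $k<1$ and $x=(r,v)$ with $v\ne0$.
\begin{enumerate}
\item[(i)] The normalised neutron distribution $g\mapsto\psi_t[g](x)/\psi_t[1](x)$ converges weakly as $t\to\infty$. The mass which the limit gives to $\{v=0\}$ is less than one, and it lies between $c(1-k)$ and $C(1-k)$.
\item[(ii)] Suppose that $D_*=D$ and that $\Sigma$ is constant. If $\Sigma=0$, as for the free gas, then $\cL$ has rank one, so the limit in (i) does not depend on $x$. If $\Sigma>0$, then $\cL$ has infinite rank, so the limit does depend on $x$.
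\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{Lambda} and \eqref{limit}, $\cL g(x)=\int_D\N g(y,0)\,\zeta_x(\d y)$ for a finite non-zero measure $\zeta_x$. In $\N g(y,0)=\sum_n\G^ng(y,0)$, the term $n=0$ is carried by $\{v=0\}$, and the other terms give no mass to that set. Since $ck^n\le\G^n1\le Ck^n$, the claim follows.

(ii) If $\Sigma=0$, then $\Lambda$ has rank one. Now let $\Sigma>0$, suppose that $\cL g=0$ on $\{v\neq0\}$, and put $F=\N\Lambda\N g$. Differentiating $\cS F=0$ along lines shows that $F=0$ almost everywhere. By Fubini's theorem the same is true of $F-\G F=\Lambda\N g$. The function $\e^{-\Sigma|\cdot|}$ has a strictly positive Fourier transform, so $\N g(\cdot,0)=0$ almost everywhere. On the other hand, $\G$ preserves $\mathcal C$ (see the proof of Lemma \ref{termwise}), so $\N$ is a bijection of $\mathcal C$. Thus $\N g(\cdot,0)$ can be any bounded measurable function on $D$, and the kernel of $\cL$ has infinite codimension.
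\end{proof}

\section{Proof of Proposition \ref{PF}}\label{proofPF}

We use the following result, which is \cite[Theorem 2.1 and Proposition 2.3]{CV} in discrete time.

\begin{theorem}[Champagnat and Villemonais]\label{CVthm}
Let $P$ be a sub-Markov kernel such that $0<P^n1(x)\to0$ for all $x$. Suppose that there are a probability measure $\bar\nu$, an integer $n_0$ and constants $c_1,c_2>0$ such that, for all $x$ and $n$,
\[
\text{\rm(A1)}\quad P^{n_0}(x,\cdot)\ge c_1P^{n_0}1(x)\,\bar\nu,\qquad\qquad\text{\rm(A2)}\quad\bar\nu(P^n1)\ge c_2P^n1(x).
\]
Then $P$ has a bounded positive right eigenfunction and a left eigenmeasure of total mass one, with the same positive eigenvalue.
\end{theorem}

Assume (H1) and (H2). We first collect some estimates for a single flight.

\begin{lem}\label{basic}
The operator $\U_t$ commutes with multiplication by functions of $v$. For $t,\rho>0$,
\begin{gather}
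\U_t[1]\le C\chi_{C_0/t},\qquad\cS1\le C\vartheta,\label{Ub}\\
\K\chi_\rho\le C\rho^2\min(1,\rho\vartheta),\qquad\K[\vartheta\chi_\rho]\le C\rho\min(1,\rho\vartheta),\label{Kb}\\
\A_t[1]\le C\min(\br t^{-2},\br t^{-3}\vartheta),\qquad\A_t[\vartheta]\le C\min(\br t^{-1},\br t^{-2}\vartheta),\label{Ab}\\
c\le\G1\le C,\qquad\G\vartheta\le C\vartheta^{1/2},\qquad\G^2\vartheta\le C.\label{Gb}
\end{gather}
For each $T$ there is $c_T>0$, depending only on $T$ and $C_0$, such that
\begin{equation}\label{low}
\A_t[\K f]\ge c_T\int_Ef\,\d x,\qquad f\ge0,\quad C_0\le t\le T .
\end{equation}
\end{lem}

\begin{proof}
If $t<\tau(r,v)$, then $|v|t<C_0$, and the exponential in $\U_t$ lies between $\e^{-C_0t}$ and $\e^{C_0^2}$. This gives \eqref{Ub}. The first part of \eqref{Kb} is the usual bound on the Newtonian potential of a ball. Summing it over dyadic shells gives the second part, and also $\K\vartheta^2\le C\log(1+\vartheta)\le C\vartheta^{1/2}$ and $\K\vartheta^{3/2}\le C$. Together with \eqref{Ub}, these imply \eqref{Ab} and the upper bounds in \eqref{Gb}.

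Let $t\ge C_0$. By convexity, $v'\mapsto y=r+v't$ maps $\{v'\in V:t<\tau(r,v')\}$ onto $D$. Hence
\begin{equation}\label{change}
t^3\A_t[f](r,v)=\int_D\kappa(r,v,v')\,\e^{-\int_0^t(\sigma(r+v's,v')-\sigma_*)\d s}f(y,v')\,\d y,\qquad v'=\frac{y-r}t .
\end{equation}
The lower bound on $\kappa$ now gives \eqref{low} and $\G1\ge c$.
\end{proof}

Introduce the finite measures $\mu(f)=\int_Ef\vartheta\,\d x$ and $\nu(f)=\int_E\cS f\,\d x$. For $f\ge0$, extended by zero outside $E$, we have
\[
|v|\,\cS f(r,v)\le C\int_0^{C_0}f(r+\ell v/|v|,v)\,\d\ell .
\]
By Minkowski's inequality, $f\mapsto|v|\cS f$ is therefore bounded on every $L^p(\mu)$. We shall also use that $\int_V|v'|^{-a}|v-v'|^{-b}\d v'$ is bounded in $v$ when $a,b\ge0$ and $a+b<3$. In particular,
\begin{equation}\label{munu}
\nu\le C\mu,\qquad\mu(\K f)\le C\int_Ef\,\d x\quad(f\ge0).
\end{equation}
The measure $\nu$ is equivalent to Lebesgue measure, and short flights inside $B$ show that $\nu(B\times V)\ge c$.

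\begin{lem}\label{twosided}
For all $x\in E$ we have $c\,\nu\le\G^9(x,\cdot)\le C\nu$.
\end{lem}

\begin{proof}
Integrating \eqref{low} over $[C_0,C_0+1]$ gives $\G^2\ge c\nu$. Since $\G1\ge c$, the lower bound follows.

For the upper bound, write the intermediate velocity in $\K\cS\K$ as $v'=\rho\omega$, and the end of the flight as $y=r+v's$. Then $\d v'\d s=\rho\,|y-r|^{-2}\d\rho\,\d y$. So $\K\cS\K$ has a Lebesgue density $J$ satisfying
\[
J(r,v;y,v'')\le\frac C{|y-r|^2}\int_0^1\frac{\rho\,\d\rho}{|v-\rho\omega|\,|\rho\omega-v''|},\qquad\omega=\frac{y-r}{|y-r|}.
\]
Raise this to the power $4/3$, apply Jensen's inequality in $\rho$, and integrate first in $v''$. We obtain
\[
\int_EJ(x;x'')^{4/3}\mu(\d x'')\le C\int_0^{C_0}\ell^{-2/3}\d\ell\int_V|v'|^{-2/3}|v-v'|^{-4/3}\d v'\le C .
\]
The same computation bounds the integral over the first variable. By Young's inequality for kernels, the operator with kernel $J$ relative to $\mu$ maps $L^p(\mu)$ to $L^q(\mu)$ when $1/q=1/p-1/4$. For $p=4$ this is H\"older's inequality, and the bound holds at every point.

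Now $\G^2f(x)=\int_EJ(x;x'')\,|v''|\cS f(x'')\,\mu(\d x'')$, so $\G^2$ has the same mapping properties. Four applications give $\G^8f\le C\mu(f)$ for $f\ge0$. By \eqref{munu}, $\G^9f\le C\mu(\K\cS f)\le C\nu(f)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PF}]
Take $P=\G/(2\norm\G)$ and $\bar\nu=\nu/\nu(1)$. Lemma \ref{twosided} gives (A1) with $n_0=9$. It also gives $\sup\G^n1\le C\inf\G^n1$ for $n\ge9$, while \eqref{Gb} covers $n<9$. So (A2) holds, and Theorem \ref{CVthm} provides $k$, $h$ and $\eta$. We normalise $h$ by $\eta(h)=1$.

We have $k=\eta(\G1)\in[c,C]$. Applying Lemma \ref{twosided} to the two eigenvalue equations gives $c\le h\le C$ and
\begin{equation}\label{etanu}
c\,\nu\le\eta\le C\nu .
\end{equation}
The Markov kernel $f\mapsto\G(hf)/(kh)$ has invariant law $h\eta$, and its ninth power satisfies Doeblin's condition with constant $c$. This proves \eqref{gap}. Finally, $c\,\cS1\le\varphi\le C\cS1$. Hence $m\le C\mu(\vartheta)\le C$, and short flights inside $B$ give $m\ge c$.
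\end{proof}

We shall need to know how the eigenelements respond to a change of medium.

\begin{lem}\label{perturb}
Let $\G$ and $\G'$ belong to two media on $D$ which satisfy (H1) and (H2). Then
\begin{equation}\label{pertid}
(k'-k)\,\eta(h')=\eta\big((\G'-\G)h'\big),
\end{equation}
and $|k'-k|+\norm{h'-h}+\norm{\eta'-\eta}_{\rm TV}\le C\norm{\G'-\G}$.
\end{lem}

\begin{proof}
The identity follows from the eigenvalue equations, and it implies the bound on $k'-k$. Put $\epsilon=\norm{\G'-\G}$ and $\Delta=\G'/k'-\G/k$, so that $\norm\Delta\le C\epsilon$. We have $\Delta h'=h'-k^{-1}\G h'$, and hence $\eta(\Delta h')=0$. For $\norm f\le1$, telescoping and \eqref{gap} give
\begin{align*}
h'-\eta(h')h&=\sum_{n\ge0}k^{-n}\G^n\Delta h'=O(\epsilon),\\
\eta'(f)-\eta(f)\eta'(h)&=\sum_{n\ge0}\eta'\big(\Delta\,k^{-n}\G^n(f-\eta(f)h)\big)=O(\epsilon).
\end{align*}
Taking $f=1$ shows that $\eta'(h)=1+O(\epsilon)$. This gives the bound on $\eta'-\eta$. Then $\eta(h')=1+O(\epsilon)$, which gives the bound on $h'-h$.
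\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We work with $w_t$ and return to $u_t$ at the end. By \eqref{mild} and \eqref{Ub},
\begin{equation}\label{back}
u_t[g](r,v)=\int_0^{C_0/|v|}\U_s\big[w_{t-s}[g]\big](r,v)\,\d s,\qquad t\ge C_0/|v| .
\end{equation}

\subsection{The cases $k=1$ and $k>1$}

In this subsection, relations which involve $\varphi$ are asserted on $\{v\ne0\}$.

\begin{lem}\label{apriori}
Assume (H1), (H2) and $k=1$. For all $t\ge0$ we have $u_t[\varphi]=\varphi$, $w_t[\varphi]=h$ and $\eta u_t=\eta$. Moreover $u_1[1]\le C\varphi$ and $w_t[1]\le C$, and for $y,\rho>0$,
\begin{align}
w_t[\U_y\varphi]&\le C/y,\label{over}\\
w_t[\chi_\rho]&\le C\rho^2\min(1,\rho\vartheta)+Ct\rho^3.\label{cold}
\end{align}
\end{lem}

\begin{proof}
From $\varphi=\cS\K\varphi$ and $\eta=\eta\K\cS$ we obtain
\[
\varphi=\U_t\varphi+\int_0^t\U_s\K\varphi\,\d s,\qquad\eta=\eta\U_t+\int_0^t\eta\K\U_s\,\d s .
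\]
Iterating these identities produces the series for $u_t[\varphi]$ and $\eta u_t$. As $\K\varphi=h$ is bounded, the remainder after $n$ steps is at most $(Ct)^n/n!$. This proves the three identities.

For $s\le1$ we have $\U_1[1]=\U_s\U_{1-s}[1]\le C\U_s[1]$. Hence \eqref{mild} gives $u_1[1]\le C\cS1\le C\varphi$. It follows that $w_t[1]=w_{t-1}[u_1[1]]\le Ch$ for $t\ge1$, and so $w_t[1]\le C$ for all $t$.

Let $M=\sup_{t\le T}\norm{w_t[\vartheta]}$, which is finite by \eqref{Dyson} and \eqref{Ab}. Split the integral in \eqref{Dyson} at $s_0$ and use the two bounds on $\A_s[\vartheta]$. This gives $M\le C+Cs_0+CM/s_0$. Choosing $s_0$ large, we conclude that $w_t[\vartheta]\le C$ for all $t$.

By \eqref{Ub} and \eqref{Kb},
\[
\A_s[\U_y\varphi]\le C\min\big((s+y)^{-1},(s+y)^{-2}\vartheta\big),\qquad\A_s[\chi_\rho]\le C\rho^2\min(1,\rho\vartheta).
\]
Inserting these in \eqref{Dyson} and using $w_{t-s}[\vartheta]\le C$ proves \eqref{over} and \eqref{cold}.
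\end{proof}

\begin{lem}\label{critical}
Assume (H1), (H2) and $k=1$. Then $\norm{w_t[g]-h\,\eta(g)/m}\le C\norm g/\br t$ for all $t\ge0$.
\end{lem}

\begin{proof}
\emph{Step 1: a minorisation at all large times.} Let $\nu_0$ be the multiple of the measure $f\mapsto\int_0^1\int_E\U_s[f]\,\d x\,\d s$ for which $\nu_0(\varphi)=1$. The normalising factor lies in $[c,C]$. By \eqref{over} we can fix $y_0$ such that $w_s[\U_{y_0}\varphi]\le h/2$ for all $s$. Put $t_0=y_0+C_0+1$. For $f\ge0$ and $t\in[C_0+1,t_0]$, \eqref{low} gives
\[
w_t[f]\ge\int_0^1\A_{t-s}\K\U_s[f]\,\d s\ge c\,h\,\nu_0(f).
\]
Consequently, for every $s\ge0$,
\begin{equation}\label{minor}
w_{s+t_0}[f]\ge w_s\Big[\int_0^{y_0}\U_a\big[w_{t_0-a}[f]\big]\d a\Big]\ge c\,\nu_0(f)\,w_s[\varphi-\U_{y_0}\varphi]\ge c_1h\,\nu_0(f),
\end{equation}
where $c_1\in(0,1)$ depends only on $C_0$.

\emph{Step 2: decay of oscillations.} Let $|F|\le\varphi$ and put $q_t=w_t[F]/h$, so that $|q_t|\le1$. Let $\overline q(t)$ and $\underline q(t)$ be the supremum and infimum of $q_s(x)$ over $s\ge t$ and $x\in E$, and let $\Omega(t)=\overline q(t)-\underline q(t)$. Comparing
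\[
u_t[F]=\U_t[F]+\int_0^t\U_s[hq_{t-s}]\,\d s\qquad\text{with}\qquad\varphi=\U_t[\varphi]+\int_0^t\U_s[h]\,\d s,
\]
we find that, for $0<y\le t$,
\begin{equation}\label{sandwich}
\underline q(t-y)\,\varphi-2\U_y\varphi\le u_t[F]\le\overline q(t-y)\,\varphi+2\U_y\varphi .
\end{equation}
For $s\ge t_0$, the kernel $Q_s=h^{-1}w_s-c_1\nu_0$ is non-negative by \eqref{minor}. It satisfies $Q_s\varphi=1-c_1$ and, by \eqref{over}, $Q_s[\U_y\varphi]\le C/y$. In the decomposition
\[
q_{s+t}=c_1\nu_0(u_t[F])+Q_s\big[u_t[F]\big],
\]
the first term depends neither on $s$ nor on $x$. Hence \eqref{sandwich} yields
\[
\Omega(t+t_0)\le(1-c_1)\,\Omega(t-y)+C/y .
\]
Let $\theta=c_1/4$ and $T\ge t_0/\theta$, and take $t=T-t_0$ and $y=\theta T$. As $\Omega$ is non-increasing,
\[
\Omega(T)\le(1-c_1)\,\Omega((1-2\theta)T)+C/T .
\]
Since $1-c_1<1-2\theta$ and $\Omega\le2$, it follows that $\Omega(T)\le C/\br T$.

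\emph{Step 3: the limit.} Integrate \eqref{sandwich} against $\eta$, and let first $t\to\infty$ and then $y\to\infty$. Since $\eta u_t=\eta$, the common limit of $\overline q$ and $\underline q$ is $\eta(F)/m$. Thus $\norm{q_t-\eta(F)/m}\le C/\br t$. By Lemma \ref{apriori} we may take $F=u_1[g]/(C\norm g)$, and $\eta(u_1[g])=\eta(g)$. This proves the lemma for $t\ge1$. For $t\le1$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Part (ii) follows from Lemma \ref{critical}, \eqref{back} and $\cS1\le C\varphi$.

For (i), the medium $(\sigma+\beta,\kappa)$ satisfies (H1) and (H2) with constant $C_0+\beta$, and its generational operator is $\int_0^\infty\e^{-\beta t}\A_t\,\d t$. By \eqref{Ab}, this operator is norm-continuous in $\beta\ge0$ and tends to zero as $\beta\to\infty$. By Lemma \ref{perturb}, its eigenvalue is continuous and strictly decreasing, so it equals one for exactly one $\beta>0$. The function $\varphi_\beta=\int_0^\infty\e^{-\beta t}\U_t[h_\beta]\,\d t$ is bounded. The solution for this medium is $\e^{-\beta t}\psi_t$, and it remains to apply Lemma \ref{apriori} and part (ii) to it.
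\end{proof}

\subsection{The case $k<1$}

In this subsection constants may also depend on $k$. Put $W_t=\min(\br t^{-2},\br t^{-3}\vartheta)$. The next lemma plays the role of Kesten's bound in subexponential renewal theory.

\begin{lem}\label{Kesten}
Assume (H1), (H2) and $k<1$. There is $a>1$ such that $\A^{*n}_t[1]\le Ca^{-n}W_t$ for all $n\ge1$ and $t\ge0$.
\end{lem}

\begin{proof}
It is enough to show that $z_t:=w_t[1]\le CW_t$. Indeed, this bound can then be applied to the medium $(\sigma,a\kappa)$ with $1<a<1/k$.

Splitting the integral at $t/2$ and using \eqref{Ab} and \eqref{Gb}, we get
\[
\int_0^t\A_s[W_{t-s}]\,\d s\le C\min\big(\br t^{-2}\G1,\br t^{-3}\G\vartheta\big)+CW_t\int_0^\infty\br s^{-2}\d s\le CW_t .
\]
Hence $\A^{*n}_t[1]\le C^nW_t$. By \eqref{Gb} and \eqref{gap}, we may fix $N$ such that $\G^N1\le\G^N\vartheta\le1/32$. Since $z=\sum_{n=1}^N\A^{*n}[1]+\A^{*N}*z$,
\begin{equation}\label{boot}
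z_t\le CW_t\Big(1+\int_0^{t/2}\norm{z_s}\,\d s\Big)+\int_0^{t/2}\A^{*N}_s[z_{t-s}]\,\d s .
\end{equation}
For $0\le p\le3$ and $f\in\{1,\vartheta\}$, let $M(p,f)=\sup_{t\le T}\br t^p\norm{z_t/f}$, which is finite. For $t\le T$, the last term of \eqref{boot} is at most
\[
8M(p,f)\br t^{-p}\G^Nf\le\tfrac14M(p,f)\br t^{-p}f.
\]

First take $M=M(3/2,1)$. Then \eqref{boot} gives $\br t^{3/2}\norm{z_t}\le C\br t^{-1/2}(1+M)+M/4$. Beyond a fixed time the right-hand side is at most $C+M/2$, and before that time $z$ is bounded. So $M\le C$, uniformly in $T$. In particular $\int_0^\infty\norm{z_s}\,\d s<\infty$.

Now take $M=M(2,1)$ or $M=M(3,\vartheta)$. In both cases \eqref{boot} gives $M\le C+M/4$, and the lemma follows.
\end{proof}

\begin{lem}\label{termwise}
Assume (H1)--(H4). For $g\in\mathcal C$ and $n\ge1$, pointwise on $\{v\ne0\}$,
\[
\lim_{t\to\infty}t^3\A_t^{*n}[g]=\sum_{i=0}^{n-1}\G^i\Lambda\G^{n-1-i}g .
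\]
\end{lem}

\begin{proof}
The functions $\kappa(y,v,\cdot)$ are bounded in $L^2(V)$. By (H3) they converge almost everywhere, and hence in $L^1(V)$, to $\kappa(y,0,\cdot)$ as $v\to0$. So $\K$ maps bounded functions into $\mathcal C$. The same is then true of each $\A^{*n}_s$ and, by \eqref{Ab} and dominated convergence, of $\G$.

For $n=1$ we use \eqref{change}. With $\rho=|y-r|/t$, the integral in its exponent is
\[
\int_0^{|y-r|}\rho^{-1}\big(\sigma(r+\ell\omega,\rho\omega)-\sigma_*\big)\,\d\ell .
\]
The integrand is at least $-C_0$. On the part of the segment inside $D_*$ we use dominated convergence, and on the rest we use Fatou's lemma. This shows that the integral tends to $\int_0^{|y-r|}\Sigma(r+\ell\omega,\omega)\,\d\ell$. For fixed $v\ne0$ and large $t$, the integrand in \eqref{change} is uniformly bounded. Hence $t^3\A_t[g]\to\Lambda g$.

Suppose that the claim holds for $n$. Put $f_t=\A^{*n}_t[g]$, so that $|f_t|\le C^n\norm gW_t$, and write
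\[
t^3\A_t^{*(n+1)}[g]=\int_0^{t/2}\A_s[t^3f_{t-s}]\,\d s+\int_0^{t/2}t^3\A_{t-s}[f_s]\,\d s .
\]
In the first integral, $t^3|f_{t-s}|$ is bounded by a multiple of $\vartheta$, and $\G\vartheta$ is finite on $\{v\ne0\}$. So this integral converges to $\G[\lim_tt^3f_t]$. In the second, the integrand is bounded by a multiple of $\vartheta\br s^{-2}$, and it converges to $\Lambda f_s$ by the case $n=1$. So this integral converges to $\Lambda\G^ng$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By Lemma \ref{Kesten}, the limits in Lemma \ref{termwise} may be summed over $n$. Thus $t^3w_t[g]\to\N\Lambda\N g$ on $\{v\ne0\}$, and $t^3|w_t[g]|\le C\norm g\vartheta$. Dominated convergence in \eqref{back} proves \eqref{limit}, with a finite limit.

If $g\ge0$, Lemma \ref{twosided} gives $\N g\ge c\nu(g)$. By (H2) and (H4), $\Lambda1\ge c\one_{B\times V}$. A second use of Lemma \ref{twosided} gives $\cL g\ge c\nu(g)\cS1$, which proves positivity.
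\end{proof}

\section{Proof of Theorem \ref{quasi}}\label{proofquasi}

We cannot make the system critical by multiplying it by $\e^{\beta t}$, because flight times have no exponential moments. We therefore apply this weight only to neutrons of speed at least $\delta$, and treat the slower ones as a perturbation. Throughout, $\delta$ is small in terms of $C_0$ and $v_0$, and $\epsilon=\delta\log\delta^{-1}$.

For $0\le\beta\le2\delta$, put
\[
\bar\sigma=\sigma-\beta(1-\chi_\delta).
\]
Since $\beta(1-\chi_\delta)\le2|v|$, the medium $(\bar\sigma,\kappa)$ satisfies (H1) and (H2) with the same $\sigma_*$ and with constant $C_0+2$. (The sign of the collision rate played no role above.) We mark its objects with a bar. All the preceding estimates that rest on (H1) and (H2) apply to it, uniformly in $\delta$.

\begin{lem}\label{tilt}
There is $\beta=\delta+O(\delta\epsilon)$ for which $\bar k=1$. For this $\beta$, and for $\norm g\le1$,
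\begin{equation}\label{barw}
\norm{\bar w_t[g]-h\,\eta(g)/m}\le C\big(\br t^{-1}+\delta^{1/3}\big),\qquad t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
We have $\bar\cS-\cS=(1-\chi_\delta)\int_0^\infty(\e^{\beta t}-1)\U_t\,\d t$, and only times with $\beta t\le2C_0$ contribute. Hence, for bounded $f$,
\begin{equation}\label{expand}
(\bar\cS-\cS)f=(1-\chi_\delta)\big(\beta\cS^2f+O(\delta^2\vartheta^3\norm f)\big),\qquad(\bar\cS-\cS)1\le C\delta\vartheta^2(1-\chi_\delta).
\end{equation}
By \eqref{Kb}, each dyadic shell contributes at most $C$ to $\K[\vartheta^2(1-\chi_\delta)]$. So $\norm{\bar\G-\G}\le C\epsilon$, and in the same way $\bar\G$ is norm-continuous in $\beta$. By Lemma \ref{perturb}, $\bar k$ is continuous in $\beta$, and both $\bar h-h$ and $\bar\eta-\eta$ are $O(\epsilon)$.

By \eqref{munu} and \eqref{etanu}, the measure $\eta\K$ has a bounded Lebesgue density. Also $\eta(\K\cS^2h)=km$, while
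\[
\int_E\vartheta^2\chi_\delta\,\d x\le C\delta,\qquad\int_E\vartheta^3(1-\chi_\delta)\,\d x\le C\log\delta^{-1}.
\]
Inserting \eqref{expand} in \eqref{pertid} therefore gives $\bar k-k=\beta km+O(\delta\epsilon)$. Since $k=1-\delta m$, this reads
\[
\bar k-1=(\beta-\delta)m+O(\delta\epsilon).
\]
The intermediate value theorem provides $\beta$.

Next,
\[
\bar m-m=\bar\eta\big((\bar\cS-\cS)\bar h\big)+\bar\eta\big(\cS(\bar h-h)\big)+(\bar\eta-\eta)(\varphi).
\]
As $\bar\eta\le C\mu$, the first two terms are $O(\epsilon)$. Splitting the third at $|v|=\rho$ bounds it by $C\epsilon/\rho+C\rho$. Taking $\rho=\sqrt\epsilon$, we get $\bar m-m=O(\delta^{1/3})$. Now \eqref{barw} follows from Lemma \ref{critical}.
\end{proof}

Fix this $\beta$. Since $\bar\sigma+\beta=\sigma+\beta\chi_\delta$, the semigroup $\e^{-\beta t}\bar u_t$ is given by \eqref{FK} with additional killing at rate $\beta\chi_\delta$. Decomposing at the killing time and applying $\K$ gives
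\begin{equation}\label{Duhamel}
w_t[g]=\e^{-\beta t}\bar w_t[g]+e_t[g],\qquad e_t[g]=\beta\int_0^t\e^{-\beta s}\,\bar w_s\big[\chi_\delta u_{t-s}[g]\big]\,\d s .
\end{equation}
The remainder $e_t$ is a non-negative kernel.

\begin{lem}\label{remainder}
With $b=1+\delta\vartheta$, we have $e_t[1]\le C\delta\br{\delta t}^{-3}b$ for all $t\ge0$.
\end{lem}

\begin{proof}
Let $\rho(a)=\min(\delta,C_0/a)$, so that $\rho(a)\le C\delta/\br{\delta a}$ and $\chi_\delta\U_a[1]\le C\chi_{\rho(a)}$. By \eqref{cold} for the barred medium,
\begin{equation}\label{c1}
\bar w_s[\chi_{\rho(a)}]\le C\br{\delta s}\,\delta^2\min\big(\br{\delta a}^{-2},\br{\delta a}^{-3}b\big).
\end{equation}
Summing \eqref{cold} over dyadic shells gives $\bar w_s[\vartheta\chi_\rho]\le C\rho^2(\vartheta+s)$. As $b\le2\delta\vartheta$ on $\{|v|<\delta\}$, it follows that
\begin{equation}\label{c2}
\bar w_s[b\chi_{\rho(a)}]\le C\br{\delta s}\,\delta^2\br{\delta a}^{-2}b .
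\end{equation}
Write $z_t=w_t[1]$. By \eqref{mild},
\begin{equation}\label{c3}
\chi_\delta u_t[1]\le C\chi_{\rho(t)}+\int_0^t\chi_\delta\U_a[z_{t-a}]\,\d a .
\end{equation}
Since $\delta/2\le\beta\le2\delta$, we also have, for $p=2,3$,
\begin{equation}\label{c4}
\e^{-\beta t}\bar w_t[1]\le C\br{\delta t}^{-p},\qquad\beta\int_0^t\e^{-\beta s}\br{\delta s}\br{\delta(t-s)}^{-p}\,\d s\le C\br{\delta t}^{-p}.
\end{equation}

Fix $T$ and consider $t\le T$. Let $M_2=\sup_{t\le T}\br{\delta t}^2\norm{z_t}$, which is finite. By \eqref{c3} and \eqref{c1},
\begin{align*}
\bar w_s\big[\chi_\delta u_t[1]\big]&\le C\br{\delta s}\,\delta^2\Big(\br{\delta t}^{-2}+M_2\int_0^t\br{\delta a}^{-2}\br{\delta(t-a)}^{-2}\,\d a\Big)\\
&\le C\br{\delta s}\,\delta(1+M_2)\br{\delta t}^{-2}.
\end{align*}
Then \eqref{Duhamel} and \eqref{c4} give $M_2\le C+C\delta M_2$. For small $\delta$ we conclude that $M_2\le C$, uniformly in $T$. In particular $\int_0^\infty\norm{z_t}\,\d t\le C/\delta$.

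Now let $M_3=\sup_{t\le T}\br{\delta t}^3\norm{z_t/b}$. Splitting the integral in \eqref{c3} at $t/2$, we get
\[
\chi_\delta u_t[1]\le\frac C\delta\,\chi_{\rho(t/2)}+CM_3\br{\delta t}^{-3}\int_0^{t/2}b\chi_{\rho(a)}\,\d a .
\]
By \eqref{c1} and \eqref{c2},
\[
\bar w_s\big[\chi_\delta u_t[1]\big]\le C\br{\delta s}\,\delta(1+M_3)\br{\delta t}^{-3}b.
\]
Hence $e_t[1]\le C\delta(1+M_3)\br{\delta t}^{-3}b$, by \eqref{c4}. As before, this implies $M_3\le C+C\delta M_3$. So $M_3\le C$, and the lemma follows.
\end{proof}

The next lemma shows that this bound has the right order.

\begin{lem}\label{lower}
For $t\ge5/\delta$ we have $w_t[1]\ge c\,\delta^{-2}t^{-3}$ on $E$.
\end{lem}

\begin{proof}
Let $I=[1/(2\delta),1/\delta]$. By \eqref{etanu}, $\eta(B\times V)\ge c$. Hence \eqref{barw} and \eqref{Duhamel} give $w_s[1]\ge w_s[\one_{B\times V}]\ge c$ on $E$, for all $s\in I$. By \eqref{change} and (H4), $\A_a[1]\ge ca^{-3}\one_{B\times V}$ for $a\ge C_0$.

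If $s,s'\in I$, then $t-s-s'>t/2$. A path of duration $t$ contains at most one flight longer than $t/2$. So the double integral below counts no path of the series \eqref{Dyson} twice, and
\[
w_t[1]\ge\int_I\int_Iw_s\Big[\A_{t-s-s'}\big[w_{s'}[1]\big]\Big]\,\d s\,\d s'\ge c\,\delta^{-2}t^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Let $\norm g\le1$. Combining \eqref{barw}, \eqref{Duhamel} and Lemma \ref{remainder},
\[
\big|w_t[g]-\e^{-\beta t}h\,\eta(g)/m\big|\le C\big(\br t^{-1}+\delta^{1/3}\big)\e^{-\beta t}+C\delta\br{\delta t}^{-3}b .
\]
We may replace $\beta$ by $\delta$ in this estimate. Indeed, if $t\le\delta^{-3/2}$, then $|\beta-\delta|t\le C\delta^{1/3}$. If $t\ge\delta^{-3/2}$, then $\e^{-\beta t}$ and $\e^{-\delta t}$ are both at most $C\br{\delta t}^{-5}\le C\delta\br{\delta t}^{-3}$.

Let $|v|\ge v_0$ and $t\ge2C_0/v_0$. Then $b\le2$, and in \eqref{back} we have $s\le t/2$ and $\e^{\delta s}=1+O(\delta)$. Since $\cS h=\varphi$ and $\cS1\le C\varphi$, we obtain \eqref{quasi1}. The upper bound in \eqref{quasi2} follows.

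For the lower bound, take $t_*$ large and $\delta_*$ small. Then \eqref{quasi1} gives
\[
u_t[1]/\varphi\ge c\,\e^{-\delta t}-C\delta\br{\delta t}^{-3}.
\]
This is enough when $t\le6/\delta$. When $t\ge6/\delta$, Lemma \ref{lower} and \eqref{back} also give $u_t[1]/\varphi\ge c\,\delta\br{\delta t}^{-3}$. A suitable convex combination of the two inequalities completes the proof.
\end{proof}

\section{Concluding remarks}\label{remarks}

\subsection{Computing the apparent decay constant}

The rate $\sigma_*+\delta$ does not belong to any discrete mode of \eqref{NTE}. Nevertheless it is determined by a well-conditioned eigenvalue problem. By \eqref{gap}, power iteration for $\G$ converges at a geometric rate which does not deteriorate as $k$ passes through one, and Lemma \ref{M21} expresses the iterates through the NRW. The same eigenelements decide whether a discrete mode exists and, just below the threshold, give both the apparent decay constant and the time $t_\delta$ up to which it is valid.

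\subsection{Scope of the assumptions}

We have assumed bounded speeds and a collision kernel with a positive density. This excludes voids. It also excludes the elastic Bragg scattering of crystalline moderators, whose kernel is singular in energy. Theorem \ref{quasi} therefore proves that the transport equation produces quasi-exponential decay, but it is not a quantitative model of experiments on such materials. In addition, (H4) requires the Corngold limit to be attained on a region with non-empty interior, as it is in a body made of homogeneous pieces. If it is attained only at isolated points, we expect a different power of $t$ in \eqref{limit}. We have not treated these extensions.

\begin{thebibliography}{99}

\bibitem{AM}
S.~Albertoni and B.~Montagnini.
On the spectrum of neutron transport equation in finite bodies.
{\em J. Math. Anal. Appl.}, 13, 1966.

\bibitem{AG}
K.~Aoki and F.~Golse.
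On the speed of approach to equilibrium for a collisionless gas.
{\em Kinet. Relat. Models}, 4:87--107, 2011.

\bibitem{AFK}
S.~Asmussen, S.~Foss, and D.~Korshunov.
Asymptotics for sums of random variables with local subexponential behaviour.
{\em J. Theoret. Probab.}, 16, 2003.

\bibitem{CV}
N.~Champagnat and D.~Villemonais.
Exponential convergence to quasi-stationary distribution and $Q$-process.
{\em Probab. Theory Related Fields}, 164:243--283, 2016.

\bibitem{CNW}
J.~Chover, P.~Ney, and S.~Wainger.
Functions of probability measures.
{\em J. Analyse Math.}, 26, 1973.

\bibitem{CC}
R.~Conn and N.~Corngold.
A theory of pulsed-neutron experiments in polycrystalline media.
{\em Nucl. Sci. Eng.}, 37, 1969.

\bibitem{Corngold}
N.~Corngold.
Quasi-exponential decay of neutron fields.
{\em Advances in Nuclear Science and Technology}, 8, 1975.

\bibitem{CD}
N.~Corngold and K.~Durgun.
Analysis of pulsed-neutron experiments in moderators via a simple model.
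{\em Nucl. Sci. Eng.}, 29, 1967.

\bibitem{CMW}
N.~Corngold, P.~Michael, and W.~Wollman.
The time decay constants in neutron thermalization.
{\em Nucl. Sci. Eng.}, 15, 1963.

\bibitem{CHKV}
A.~M.~G. Cox, E.~L. Horton, A.~E. Kyprianou, and D.~Villemonais.
Stochastic methods for neutron transport equation III: Generational many-to-one and $k_{\texttt{eff}}$.
arXiv:1909.00581, 2019.

\bibitem{HKV}
E.~Horton, A.~E. Kyprianou, and D.~Villemonais.
Stochastic methods for the neutron transport equation I: Linear semigroup asymptotics.
{\em Ann. Appl. Probab.}, 30, 2020.

\bibitem{Jorgens}
K.~J\"orgens.
An asymptotic expansion in the theory of neutron transport.
{\em Comm. Pure Appl. Math.}, 11:219--242, 1958.

\bibitem{MK}
M.~Mokhtar-Kharroubi.
{\em Mathematical Topics in Neutron Transport Theory}.
World Scientific, 1997.

\bibitem{Nelkin}
M.~Nelkin.
Asymptotic solutions of the transport equation for thermal neutrons.
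{\em Physica}, 29, 1963.

\bibitem{OBG}
M.~Olvera-Cravioto, J.~Blanchet, and P.~Glynn.
On the transition from heavy traffic to heavy tails for the M/G/1 queue: the regularly varying case.
{\em Ann. Appl. Probab.}, 21, 2011.

\bibitem{Vidav}
I.~Vidav.
Existence and uniqueness of nonnegative eigenfunctions of the Boltzmann operator.
{\em J. Math. Anal. Appl.}, 22:144--155, 1968.

\bibitem{Voigt}
J.~Voigt.
Spectral properties of the neutron transport equation.
{\em J. Math. Anal. Appl.}, 106, 1985.

\end{thebibliography}

\end{document}
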